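\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\NG}{\mathrm{NG}}

\title{The partition function of interfaces\\ beyond the Nambu-Goto string}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a general Lorentz-invariant effective string as a description of a toroidal interface of area $A$ in $d$ dimensions ($d$ odd or $d\le 8$). Starting from the closed string spectrum, we solve to all orders in $1/A$ the constraints that Lorentz and modular invariance place on the partition function. The solution is the Nambu-Goto sum of Bessel functions plus explicit hypergeometric corrections, whose coefficients are read off from a sequence of modular invariant functions. We determine these functions through order $A^{-8}$ in $d=3$, where the expansion was known through $A^{-4}$, and through order $A^{-6}$ for $d>3$. Only three non-universal constants appear in either case. The conformal anomaly enters at order $A^{-4}$ and, for $d>4$, produces a logarithm at order $A^{-6}$. Integrability is not assumed, and the result agrees with independent computations of world-sheet scattering, including particle production.
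\end{abstract}

\section{Introduction}

Confining flux tubes and rough interfaces are described at long distances by the transverse fluctuations of a string \cite{LSW}. The leading term of the effective action is the Nambu-Goto (NG) one, and a large part of the work in this field is aimed at finding where, and how, real strings depart from it. The free energy of an interface wrapped on a torus is well suited to this purpose, because the world-sheet has no boundary.

For the NG model this observable was obtained in closed form by Bill\'o, Caselle and Ferro \cite{BCF}, as a sum of Bessel functions that resums the loop expansion of Dietz and Filk \cite{DF}. Their treatment neglects the conformal anomaly and all higher terms in the action. They raised the problem of extending it to a consistent string, such as that of Polchinski and Strominger \cite{PS}.

In the present paper we carry out this extension in the large-area expansion. We do not compute Feynman diagrams. We use instead the fact that the same partition function is a trace over relativistic closed string states for every choice of the cycle that plays the role of time.

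In section \ref{sec:Z} we solve this condition to all orders. The result, eq.~(\ref{main}), expresses the corrections to the formula of \cite{BCF} through one modular invariant function $\Phi_n$ for each order $A^{-n}$. In section \ref{sec:seeds} we determine $\Phi_n$ for $n\le6$, and for $n\le 8$ in three dimensions. In section \ref{sec:checks} we compare with S-matrix results that were not used in the derivation. In section \ref{sec:mc} we extract the free energy of a square interface and the ground state energy, the two quantities usually measured on the lattice.

\subsection{Interfaces and effective strings}

The use of channel duality to constrain the effective string goes back to L\"uscher and Weisz \cite{LW}, and its relation to Poincar\'e invariance was explained by Meyer \cite{Meyer}. Aharony and Karzbrun \cite{AK} applied it to the torus and showed that the partition function has the NG form through order $A^{-2}$ in any dimension. The anomaly splits the excited levels at order $R^{-5}$, where $R$ is the length of the string \cite{AKl,AFK,DFG}, but it cancels in the trace at that order. The first non-universal term of the ground state energy, of order $R^{-7}$, was given for all $d$ in \cite{EM}; see also \cite{BEG}.

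The most advanced result for the torus is that of Lima, Viana Parente Lopes, Matos and Penedones \cite{Lima}. They obtained the terms of order $A^{-3}$ and $A^{-4}$ in $d=3$, together with the leading effect of each higher coefficient of the phase shift, and tested the prediction in the Ising model. Their method is the thermodynamic Bethe ansatz (TBA) \cite{DFG2,CFGT}. It relies on integrability, and they expect it to fail at order $A^{-5}$.

Our approach borrows two ideas from the study of the $T\bar T$ deformation. One is that modular invariance can be solved order by order when each energy depends only on its own unperturbed quantum numbers \cite{ADGJK}. We drop this restriction, and keep track of the moments of the splitting of each level. The other is that the NG interactions can be stripped off \cite{Chen} by an operation that commutes with the modular group \cite{DGH,Cardy}. The operators $\cB_n$ below play this role, but they are built to respect the relativistic dispersion relation in the transverse directions as well.

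\subsection{The effective string model}
\label{sec:model}

We set the string tension to one and write $N=d-2$. The interface has periods $R$ and $\tau R$, with $\tau=\tau_1+iu$, so its area is $A=uR^2$. We put $q=e^{2\pi i\tau}$, and a prime on a $q$-series denotes $q\,d/dq$. All expansions are asymptotic, and remainders are given up to powers of logarithms. We rely on three standard properties of the long string.

\paragraph{(i) Spectrum.} The states of a string wound on the circle of length $R$ fall into levels $(k,\bar k)$, with the $O(N)$ content of $N$ free bosons. A level has momentum $2\pi(k-\bar k)/R$ along the string and multiplicity $c_kc_{\bar k}$, where
\begin{equation}
\eta^{-N}=\sum_{k\ge0}c_kq^{h},\qquad h=k-\frac N{24},\qquad \bar h=\bar k-\frac N{24}.
\end{equation}
At transverse momentum $p$ the energy is $\sqrt{m^2+p^2}$, with
\begin{equation}
m^2=R^2\cE^2+\Delta,\qquad R^2\cE^2=R^2+4\pi(h+\bar h)+\frac{4\pi^2(h-\bar h)^2}{R^2}.
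\end{equation}
The NG spectrum has $\Delta=0$. In general $\Delta$ is an $O(N)$-invariant matrix on each level, with an expansion in powers of $R^{-2}$. At each order we allow a polynomial in $\log R$, with coefficients bounded by a power of the level.

\paragraph{(ii) Leading correction.} The first term of $\Delta$ is universal \cite{AKl,AFK,DFG}. In terms of unit-normalized oscillators it reads
\begin{equation}
\label{PSop}
\Delta=\frac g{R^4}\sum_{i<j}J^{ij}\bar J^{ij}+O(R^{-6}),\qquad
J^{ij}=i\sum_{n\ge1}n^2\big(a_n^{i\dagger}a_n^j-a_n^{j\dagger}a_n^i\big),\qquad g=\frac{8\pi^3}3(26-d).
\end{equation}
It is traceless on every level, and it is absent for $d=3$. On the level $(1,1)$ the sum over $i<j$ has eigenvalues $\epsilon=1,-1,1-N$ in the symmetric traceless, antisymmetric and singlet channels. Counting multiplicities,
\begin{equation}
\label{treps}
\tr\,\epsilon^2=2N(N-1),\qquad \tr\,\epsilon^3=-N(N-1)(N-2).
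\end{equation}

\paragraph{(iii) Modular invariance.} Each order of the partition function in $1/A$ is invariant under $SL(2,\mathbb Z)$ acting on $\tau$ at fixed $A$.

\medskip
We take $d$ odd or $d\le8$, which keeps the hypergeometric functions below free of poles.

\section{The partition function for the interface from the closed string spectrum}
\label{sec:Z}

Let $M_r(k,\bar k)=\Tr\,\Delta^r$ be the moments of $\Delta$ on a level, with $M_0=c_kc_{\bar k}$. By (\ref{PSop}) we have $M_1=O(R^{-6})$ and $M_r=O(R^{-4r})$, while in $d=3$ we have $M_r=O(R^{-6r})$. We integrate the Boltzmann weight $\exp(-uR\sqrt{m^2+p^2})$ with the measure $V_T\,d^Np/(2\pi)^N$, where $V_T$ is the transverse volume, and expand in $\Delta$. The partition function becomes $\mathcal I=V_T(2\pi)^{-N/2}e^{-A}\cZ$, with
\begin{align}
\label{Zmom}
\cZ&=u^{-N/2}\sum_{k,\bar k}e^{2\pi i\tau_1(k-\bar k)}\sum_{r\ge0}\frac{M_r}{r!}\,G_r,\\
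\label{Gr}
G_r&=\Big(-\frac u2\Big)^r\sqrt{\frac{2A}\pi}\;e^{A}\,\cE^{\frac{d-1}2-r}K_{\frac{d-1}2-r}(A\cE).
\end{align}
The term $r=0$, which we call $\cZ_{\NG}$, is the result of \cite{BCF} in the normalization of \cite{Lima}. Its leading order is the modular invariant $Z_0=(\sqrt u\,|\eta|^2)^{-N}$. The functions $G_r$ are successive derivatives with respect to $m^2$, so that
\begin{equation}
G_{r+1}=\partial G_r,\qquad \partial\equiv\frac1{8\pi}\big(\partial_h+\partial_{\bar h}\big).
\end{equation}

Eq.~(\ref{Zmom}) makes Lorentz invariance manifest, but it hides property (iii). We want to reorganize it into pieces on which both are visible.

Introduce $a=4\pi uh$ and $\bar a=4\pi u\bar h$, together with
\begin{equation}
\xi=A+\frac{a+\bar a}2,\qquad z=a\bar a,\qquad y=\xi^2-z=(A\cE)^2 .
\end{equation}
For a real parameter $w$, consider the operator
\begin{equation}
\mathcal D=\Big(a\partial_a^2+w\partial_a-\frac a4\Big)-\Big(\bar a\partial_{\bar a}^2+w\partial_{\bar a}-\frac{\bar a}4\Big).
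\end{equation}
We show in Appendix \ref{app:loop} that if $F(a,\bar a)$ is a polynomial and $\mathcal D\,[e^{-(a+\bar a)/2}F]=0$, then
\begin{equation}
\label{lap}
F(a,\bar a)\,u^wq^h\bar q^{\bar h}=P(\nabla^2)\,u^wq^h\bar q^{\bar h}.
\end{equation}
Here $\nabla^2=u^2(\partial_u^2+\partial_{\tau_1}^2)$ is the invariant Laplacian, and the polynomial $P$ does not depend on $h,\bar h$. Solutions of $\mathcal D=0$ thus give operators that commute with the modular group.

The function $\cK(y)=y^{\nu/2}K_\nu(\sqrt y)$ obeys $4y\cK_{yy}+4(1-\nu)\cK_y=\cK$. We also have
\[
y_a=\xi-\bar a,\qquad y_{aa}=\tfrac12,\qquad ay_a^2-\bar ay_{\bar a}^2=(a-\bar a)\,y .
\]
For any function $f(\xi,z)$ the chain rule then gives
\begin{equation}
\label{key}
\frac{\mathcal D(f\cK)}{a-\bar a}=
\Big[\xi f_\xi+2zf_z+\big(w+\nu-\tfrac12\big)f\Big]\cK_y+\Big[\tfrac14f_{\xi\xi}-zf_{zz}-wf_z\Big]\cK .
\end{equation}
The choice $f=1$, $w=-N/2$, $\nu=(N+1)/2$ makes both brackets vanish. This recovers the modular invariance of $\cZ_\NG$.

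For a correction of order $A^{-n}$ we use the Bessel function in $G_1$, which has $\nu=(N-1)/2$, and we take $w$ equal to
\begin{equation}
w_n=n+1-\frac N2 .
\end{equation}
The first bracket in (\ref{key}) vanishes if $f=\sum_jf_jz^j\xi^{-n-2j}$. The second vanishes if
\[
4(j+1)(j+w_n)f_{j+1}=(n+2j)(n+2j+1)f_j .
\]
Hence $f=u^{-n}\delta_n$, where
\begin{equation}
\label{delta}
\delta_n=\frac1{X^n}\,{}_2F_1\Big(\frac n2,\frac{n+1}2;w_n;\frac{Y}{X^2}\Big),\qquad
X=R^2+2\pi(h+\bar h),\qquad Y=16\pi^2h\bar h .
\end{equation}
The function $\delta_n$ depends on $R$ and on the level, but not on $u$. It is therefore an allowed contribution to a moment of the spectrum.

Each order of $\delta_nG_1$ in $1/A$ is $e^{-(a+\bar a)/2}$ times a polynomial in $a,\bar a$, up to a fixed power of $u$. By (\ref{lap}) there is then an operator $\cB_n=1+\sum_{i\ge1}A^{-i}P_{n,i}(\nabla^2)$ such that
\begin{equation}
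\label{block}
u^{-N/2}e^{2\pi i\tau_1(h-\bar h)}\,\partial^{\,r-1}(\delta_nG_1)
=A^{-n}\,\cB_n\Big[\Big(-\frac u2\Big)^ru^{n-N/2}q^h\bar q^{\bar h}\Big]
\end{equation}
holds for $r=1$. Now act with $\partial$. It commutes with $\cB_n$, annihilates $h-\bar h$, and multiplies $q^h\bar q^{\bar h}$ by $-u/2$. So (\ref{block}) holds for every $r\ge1$, with the same $\cB_n$. Its first terms are
\begin{equation}
\label{B1}
\cB_n=1+\frac{\nabla^2+n(N-1-n)}{2A}+O(A^{-2}).
\end{equation}

We can now trade the moments for coefficients $s_{n,r}(k,\bar k)$, defined by
\begin{equation}
\label{Ms}
M_r=\sum_{n\ge3}\sum_{t\ge r}\frac{r!}{t!}\binom{t-1}{r-1}\,s_{n,t}\;\partial^{\,t-r}\delta_n\qquad(r\ge1).
\end{equation}
We have $\delta_n=R^{-2n}+O(R^{-2n-2})$, and all its derivatives are $O(R^{-2n-2})$. Thus $s_{n,r}$ is the coefficient of $R^{-2n}$ in $M_r$ after the terms with smaller $n$ have been subtracted. In particular it is uniquely defined, and it vanishes for $r>n/2$, or for $r>n/3$ in $d=3$. We collect these coefficients in the functions
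\begin{equation}
\label{seed}
\Phi_n=u^{n-N/2}\sum_{k,\bar k}q^h\bar q^{\bar h}\sum_{r\ge1}\frac{(-u/2)^r}{r!}\,s_{n,r}(k,\bar k),
\end{equation}
which converge by (i). Inserting (\ref{Ms}) into (\ref{Zmom}) and using the Leibniz rule, we arrive at
\begin{equation}
\label{main}
\begin{aligned}
\cZ&=\cZ_\NG+u^{-N/2}\sum_{k,\bar k}e^{2\pi i\tau_1(k-\bar k)}\sum_{n\ge3}\sum_{r\ge1}\frac{s_{n,r}}{r!}\,\partial^{\,r-1}(\delta_nG_1)\\
&=\cZ_\NG+\sum_{n\ge3}A^{-n}\,\cB_n\Phi_n .
\end{aligned}
\end{equation}
Each $\cB_n$ starts with the identity and commutes with the modular group. By induction on $n$, \emph{the partition function is modular invariant to all orders if and only if every $\Phi_n$ is}. Conversely, any sequence of invariant functions of the form (\ref{seed}) yields, through (\ref{Ms}), a modular invariant expansion of the form (\ref{Zmom}). Eq.~(\ref{main}) is therefore the general solution of the two constraints.

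Logarithms cause no difficulty. If $s_{n,r}$ is a polynomial in $\ell=\log R^2=\log A-\log u$, we read $\ell^l\delta_n$ as $(-\partial_n)^l\delta_n$. Eq.~(\ref{block}) holds for continuous $n$, and differentiating it replaces $\cB_n\Phi_n$ by
\[
\sum_{j\ge0}\frac{(-1)^j}{j!}\,(\partial_n^j\cB_n)\,\partial_{\log A}^{\,j}\Phi_n .
\]
This operation again commutes with the modular group and starts with the identity, so the conclusion is unchanged.

\section{The first orders from modular invariance}
\label{sec:seeds}

The functions $\Phi_n$ are strongly constrained, because they contain only a few powers of $u$. Let $E_K$ be the Eisenstein series. For $K=6,8,10$ let $Q_K$ be the space spanned by $E_K$ and $E_{K-2}'$. An element of $Q_K$ is fixed by its first two Fourier coefficients. For $\psi=\alpha E_K+\beta E_{K-2}'$ we define $\psi^\flat=\frac{K-2}{4\pi}\beta E_{K-2}$, so that $\psi-\psi^\flat/u$ transforms with weight $K$. It follows that
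\begin{equation}
\label{Sigma}
\Sigma(\psi,\chi)=\frac{Z_0}8\,\mathrm{Re}\Big[u^K\psi\bar\chi-u^{K-1}\big(\psi\,\overline{\chi^\flat}+\psi^\flat\bar\chi\big)\Big]
\end{equation}
is modular invariant for $\psi,\chi\in Q_K$.

For a $q$-series $f$ we write $f/\eta^N=\sum_kf_kq^h$. With this notation, a term $\Sigma(\psi,\psi)$ in $\Phi_{K-2}$ corresponds to
\begin{equation}
\label{Sigmas}
s_{K-2,2}=\psi_k\psi_{\bar k},\qquad s_{K-2,1}=\tfrac14\big(\psi_k\psi^\flat_{\bar k}+\psi_k^\flat\psi_{\bar k}\big).
\end{equation}

Now let $\Psi=Z_0u^{n+1}(\phi_1+u\phi_2)$ be modular invariant, with $3\le n\le8$. Here $\phi_1$ and $\phi_2$ are convergent power series in $q,\bar q$ that may depend polynomially on $\ell$. In Appendix \ref{app:mod} we prove two statements.
\begin{itemize}
\item[(O)] If $n$ is odd and $\phi_2$ has no constant term, then $\Psi$ is a constant multiple of $Z_0u^{n+1}|E_{n+1}|^2$.
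\item[(E)] If $n$ is even, then $\Psi$ contains no logarithms, $\phi_2\in Q_{n+2}\otimes\overline{Q_{n+2}}$, and $\phi_2$ determines $\Psi$.
\end{itemize}
In the even case $\Psi$ is thus fixed by the four levels with $k,\bar k\le1$.

The information we need on these levels comes from symmetry. The levels $(0,0)$, $(1,0)$ and $(0,1)$ are irreducible under $O(N)$, and in $d=3$ the level $(1,1)$ is a single state. On all of them $\Delta$ is a multiple of the identity, so
\begin{equation}
\label{schur}
M_2=M_1^2/M_0 .
\end{equation}

We also need the leading moments of (\ref{PSop}). Let $t^a$ be the antisymmetric matrices that appear in $J^a\equiv J^{ij}$, and let $\langle\cdots\rangle$ be the average with weight $q^h$. The mean occupation numbers are $\nu_n=q^n/(1-q^n)$. Wick's theorem and $\tr(t^at^ct^b)=-\tr(t^at^bt^c)$ give
\begin{equation}
\begin{aligned}
\langle J^aJ^b\rangle&=\tr(t^at^b)\sum_nn^4\nu_n(1+\nu_n)=\tr(t^at^b)\,\frac{E_4'}{240},\\
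\langle J^aJ^bJ^c\rangle&=\tr(t^at^bt^c)\sum_nn^6\nu_n\big[(1+\nu_n)^2-\nu_n(1+\nu_n)\big]=-\tr(t^at^bt^c)\,\frac{E_6'}{504}.
\end{aligned}
\end{equation}
Multiplying by the right-moving averages and using (\ref{treps}), we find
\begin{equation}
\label{topmom}
s_{4,2}=\kappa\,(E_4')_k(E_4')_{\bar k},\qquad s_{6,3}=\rho\,(E_6')_k(E_6')_{\bar k},
\end{equation}
with the universal constants
\begin{equation}
\label{kr}
\begin{aligned}
\kappa&=\frac{g^2\,\tr\,\epsilon^2}{240^2}=\frac{\pi^6}{4050}(d-2)(d-3)(d-26)^2,\\
\rho&=\frac{g^3\,\tr\,\epsilon^3}{504^2}=\frac{8\pi^9}{107163}(d-2)(d-3)(d-4)(d-26)^3 .
\end{aligned}
\end{equation}

\subsection{Generic dimension}

At $n=3$ only $r=1$ occurs, and (O) applies. At $n=4$ the second moment is given by (\ref{topmom}), and (E) fixes the rest. At $n=5$ we have $r\le2$. On the ground state $M_2=M_1^2=O(R^{-12})$ and $s_{4,2}=0$. Hence $s_{5,2}(0,0)=0$, and (O) applies again. We obtain
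\begin{equation}
\label{P345}
\Phi_3=-\frac{\lambda_3}2Z_0u^4|E_4|^2,\qquad
\Phi_4=\kappa\,\Sigma(E_4',E_4'),\qquad
\Phi_5=-\frac{\lambda_5}2Z_0u^6|E_6|^2,
\end{equation}
with two constants $\lambda_3$ and $\lambda_5$. The function $\Phi_4$ is the first effect of the conformal anomaly on the interface.

At $n=6$ the third moment appears, and contributes $-\frac\rho{48}Z_0u^9|E_6'|^2$ to $\Phi_6$. To complete this term we use the invariant
\begin{equation}
\label{log}
\log\frac{u|\eta|^4}A=-\ell-\frac{\pi u}3+2\sum_{m\ge1}\log|1-q^m|^2 .
\end{equation}
We claim that
\begin{equation}
\label{P6}
\Phi_6=\lambda_3^2\,\Sigma(\psi_8,\psi_8)+\mu\,\Sigma(E_6',E_6')
+\frac\rho{2\pi}\Big[\Sigma(E_6',E_6')\log\frac{u|\eta|^4}A-\Sigma(E_6',E_8)\Big],
\end{equation}
where $\mu$ is a further constant and
\begin{equation}
\psi_8=E_8-\frac{800}{7N}E_6' .
\end{equation}

The right-hand side of (\ref{P6}) is invariant, has the form (\ref{seed}), and has the required $u^9$ term. Its difference from the true $\Phi_6$ is therefore subject to (E), and it remains to compare the values of $s_{6,2}$.

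On the levels with $k\bar k=0$ the $u^8$ term of the square bracket reduces to $\frac18Z_0u^8\,\mathrm{Re}[E_6'(\bar E_6-\bar E_8)]$, which vanishes there. On the three irreducible levels, (\ref{schur}) requires
\[
s_{6,2}(0,0)=\lambda_3^2,\qquad s_{6,2}(1,0)=s_{6,2}(0,1)=\lambda_3^2\,\frac{(N+240)^2}N .
\]
The first term of (\ref{P6}) reproduces these values, since the first two coefficients of $\psi_8/\eta^N$ are $1$ and $N+480+57600/N$. The only elements of $Q_8\otimes\overline{Q_8}$ that vanish on all three levels are the multiples of $|E_6'|^2$. This proves (\ref{P6}).

The constant $\mu$ enters the variance of the level $(1,1)$ at order $R^{-12}$. Eqs.~(\ref{main}), (\ref{P345}) and (\ref{P6}) give $\cZ$ up to $O(A^{-7})$ in terms of $\lambda_3$, $\lambda_5$ and $\mu$.

\subsection{Three dimensions}

For $N=1$ we have $\kappa=\rho=0$, and only $r\le2$ occurs through $n=8$. Eq.~(\ref{schur}) now holds on all four levels with $k,\bar k\le1$. On these levels
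\begin{equation}
M_2=\big(s_{3,1}\delta_3+s_{5,1}\delta_5\big)^2+O(R^{-18}),
\end{equation}
where $s_{3,1}=\lambda_3(E_4)_k(E_4)_{\bar k}$ and $s_{5,1}=\lambda_5(E_6)_k(E_6)_{\bar k}$. From (\ref{delta}),
\begin{equation}
\label{d3d6}
\delta_3=\frac1{X^3}\Big(1+\frac67\frac Y{X^2}+\dots\Big),\qquad
\delta_6=\frac1{X^6}\Big(1+\frac{21}{13}\frac Y{X^2}+\dots\Big).
\end{equation}
Thus $\delta_3^2=\delta_6+\frac9{91}Y\delta_8+O(R^{-18})$, and on the four levels
\begin{equation}
\label{four}
s_{6,2}=s_{3,1}^2,\qquad s_{7,2}=0,\qquad s_{8,2}=2s_{3,1}s_{5,1}+\frac9{91}Ys_{3,1}^2 .
\end{equation}
The first relation sets $\mu=0$, and the second allows us to apply (O) at $n=7$.

For the third relation we use $(E_4)_1=241$, $(E_6)_1=-503$ and $(E_{10})_1=-263$. We need the two elements of $Q_{10}$ whose quotients by $\eta$ have first coefficients $(1,-241\cdot503)$ and $(1,-23\cdot241^2)$. They are
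\begin{equation}
\psi_{10}=E_{10}-252\,E_8',\qquad \chi_{10}=E_{10}-\frac{5565}2E_8' .
\end{equation}
Since $24h=-1,23$ for $k=0,1$, statement (E) gives
\begin{equation}
\label{P678}
\begin{aligned}
\Phi_6&=\lambda_3^2\,\Sigma(\psi_8,\psi_8),\qquad\qquad \Phi_7=-\frac{\lambda_7}2Z_0u^8|E_8|^2,\\
\Phi_8&=2\lambda_3\lambda_5\,\Sigma(\psi_{10},\psi_{10})+\frac{\pi^2}{364}\,\lambda_3^2\,\Sigma(\chi_{10},\chi_{10}).
\end{aligned}
\end{equation}
Together with (\ref{main}) and (\ref{P345}), this determines $\cZ$ up to $O(A^{-9})$ in terms of $\lambda_3$, $\lambda_5$ and $\lambda_7$. No logarithm occurs to this order.

\section{Comparison with the S-matrix approach}
\label{sec:checks}

The only dynamical input used so far is (\ref{PSop}). Results on world-sheet scattering therefore provide independent tests.

\paragraph{First order.} Ref.~\cite{EM} expresses the $R^{-7}$ term of the ground state energy through two coefficients $\alpha_3,\beta_3$ of the phase shifts. In our notation this term is $\lambda_3/(2R^7)$, so
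\begin{equation}
\label{l3}
\lambda_3=-\frac{64\pi^6}{225}\,N\big(N\alpha_3+(N-2)\beta_3\big).
\end{equation}
In $d=3$ this becomes $\lambda_3=-64\pi^6\gamma_3/225$, where $\gamma_3=\alpha_3-\beta_3$ is defined by the phase shift $2\delta=s/4+\gamma_3s^3+\dots$. Eqs.~(\ref{B1}) and (\ref{P345}) then reproduce the $A^{-3}$ and $A^{-4}$ terms of \cite{Lima}.

The first-order TBA spectrum of \cite{Lima} is
\begin{equation}
\label{TBA}
\Delta_{\rm TBA}=\lambda_3\,I\bar I\,\Big(\frac2{X+R^2\cE}\Big)^3,\qquad I=1+240\sum_nn^3a_n^\dagger a_n .
\end{equation}
Its last factor is $\delta_3$ with $w_3=7/2$ replaced by $4$, so that the coefficient $\frac67$ in (\ref{d3d6}) becomes $\frac34$. The difference contributes to $\cZ$ a term proportional to $A^{-5}u^{11/2}|(E_4/\eta)'|^2$, which is not modular invariant. The TBA expression must therefore be corrected at order $A^{-5}$ already at first order in $\gamma_3$, and (\ref{delta}) supplies the correction.

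\paragraph{Second order.} In $d=3$, eqs.~(\ref{Sigmas}) and (\ref{P678}) predict a term $-300\lambda_3^2/(7\pi R^{13})$ in the ground state energy. At this order the interaction $\gamma_3s^3$ can be treated by the TBA on its own, without the NG phase. The equations are
\[
\varepsilon(p)=pR+tp^3,\qquad t=64\gamma_3\int_0^\infty\frac{dp}{2\pi}\,3p^2\log(1-e^{-\varepsilon}),\qquad
E=2\int_0^\infty\frac{dp}{2\pi}\log(1-e^{-\varepsilon}).
\]
To first order $t=15\lambda_3/(2\pi^3R^3)$. One more iteration gives the second-order energy $-16\pi^5t^2/(21R^7)$, which equals the predicted value.

\paragraph{The logarithm.} The two-particle phase shifts contain the terms \cite{EM}
\[
2\delta\supset\epsilon\Big[\alpha_2s^2+\frac{(N-2)\alpha_2^2}{2\pi}s^4\log s\Big],\qquad \alpha_2=\frac{d-26}{384\pi}.
\]
On the level $(1,1)$, the quantization condition $pR+2\delta=2\pi$ turns such a term into $\Delta=-4(2\delta)$, evaluated at $s=16\pi^2/R^2$. The first term gives (\ref{PSop}). The second gives $\epsilon(N-2)g^2\ell/(8\pi R^8)$. By (\ref{treps}), their interference in $M_2(1,1)$ is
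\[
\frac{g^3N(N-1)(N-2)}{2\pi}\,\frac\ell{R^{12}}=-\frac{504^2\rho}{2\pi}\,\frac\ell{R^{12}} .
\]
This is exactly the logarithm required by (\ref{P6}).

\paragraph{Particle production.} In $d=3$ a non-zero $\gamma_3$ implies a six-point vertex that breaks integrability \cite{Chen}. It mixes the states $a_2^\dagger|0\rangle$ and $(a_1^\dagger)^2|0\rangle/\sqrt2$ in both chiral sectors, and it should be visible in $\Phi_8$.

Set $\lambda_5=0$, $p_k=(\psi_8)_k$ and $\tilde p_k=-(\chi_{10})_k/24$. One has $p_k=\Tr_kI^2$. Our $M_2$ exceeds the second moment of (\ref{TBA}) by $16\pi^2\lambda_3^2R^{-16}$ times
\begin{equation}
\label{squares}
\frac3{26}\,hp_k\,\bar hp_{\bar k}+\frac9{91}\,\tilde p_k\tilde p_{\bar k}=\frac3{14}\,v_kv_{\bar k}+x_kx_{\bar k},\qquad
v_k=\frac{7hp_k+6\tilde p_k}{13},\quad x_k=\frac{3(\tilde p_k-hp_k)}{13}.
\end{equation}
The excess of $M_1$ over the TBA value is the product of a left and a right factor. We attribute it to a product of chiral operators, whose interference with (\ref{TBA}) is then also a product. This must be the first term in (\ref{squares}), because it is the only contribution when $\bar k\le1$, where no mixing is possible and $x_{\bar k}=0$. The second term then measures the mixing.

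At $k=2$ we have $p_2=3921602$ and $24\tilde p_2=346056094$, so $x_2=1555200$. The level $(2,2)$ consists of two pairs of mixed states. The off-diagonal element of the Hamiltonian must therefore have modulus
\begin{equation}
\label{mix}
\pi|\lambda_3|\,x_2\,R^{-9}=27\cdot2^{14}\,\pi^7|\gamma_3|\,R^{-9}.
\end{equation}

The vertex found in \cite{Chen} is
\[
H_6=-\tfrac34\gamma_3\int_0^Rd\sigma\,(\partial_+^2\phi)^2(\partial_-^2\phi)^2\,\partial_+\phi\,\partial_-\phi,\qquad \partial_\pm=\partial_0\pm\partial_1,
\]
where $\phi$ is the canonically normalized transverse field. Between the two chiral states above, $\partial_+\phi(\partial_+^2\phi)^2$ has a matrix element of modulus $48\sqrt2\,p^{7/2}R^{-3/2}$, with $p=2\pi/R$. The element of $H_6$ is thus $3456|\gamma_3|p^7/R^2$, in agreement with (\ref{mix}).\footnote{The matrix element quoted in eq.~(23) of \cite{Chen} is twice this number. The value in the text is obtained from their vertex, eq.~(22), with unit-normalized states.}

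\section{Predictions for Monte Carlo simulations}
\label{sec:mc}

The simulations of \cite{Lima} use square interfaces, $\tau=i$. Since $E_6(i)=0$, the constant $\lambda_5$ drops out at order $A^{-5}$. Define
\[
\Omega=\pi^4E_4(i)^2\simeq206.434,\qquad E_4(i)=\frac{3\,\Gamma(1/4)^8}{(2\pi)^6}.
\]
The expansion in Appendix \ref{app:loop} gives, for the free energy $F=-\log\mathcal I$,
\begin{equation}
\label{square}
\begin{aligned}
F-F_\NG={}&\frac{\lambda_3\Omega}{2\pi^4A^3}\Big[1+\frac{3N-16}{2A}
+\frac1{A^2}\Big(\frac{6N^2-71N+200}4+\frac{5(N+20)}{162}\,\Omega\Big)\Big]\\
&+\frac{(d-2)(d-3)(d-26)^2\,\Omega}{32400\,A^4}\Big[1+\frac1A\Big(2N-\frac{25}2-\frac{25}{162}\,\Omega\Big)\Big]+O(A^{-6}).
\end{aligned}
\end{equation}
In $d=3$ the first bracket is $1-6.5/A+167.5/A^2$. Its second term is that of \cite{Lima}, and its third term involves no new parameter. In $d=4$ the anomaly contributes $6.17\,A^{-4}(1-40.4/A)$. These coefficients grow quickly, so at moderate areas the Bessel form in the first line of (\ref{main}) is the natural one to use in a fit.

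The ground state energy $m_0$ is measured from Polyakov loop correlators \cite{BC,Caselle}. It follows from (\ref{Ms}) at $k=\bar k=0$, where $X=R^2-\pi N/6$ and $Y=\pi^2N^2/36$. The terms proportional to $\kappa$ and $\mu$ vanish on this level, and we find
\begin{equation}
\label{E0}
m_0^2=R^2-\frac{\pi N}3+\frac{\lambda_3}{X^3}+\frac{\tilde\lambda_5}{X^5}
-\frac1{X^6}\Big(\frac{600\,\lambda_3^2}{7\pi N}+\frac{3\rho}{16\pi^2}\Big)+O(R^{-14}),
\end{equation}
with $\tilde\lambda_5=\lambda_5+\pi^2N^2\lambda_3/[6(8-N)]$. Two constants thus fix $m_0$ through order $R^{-13}$. Apart from its share in these constants, the anomaly first appears at that order, and only for $d>4$.

In $d=3$ we can go further. On the ground state, eqs.~(\ref{Sigmas}) and (\ref{P678}) give
\[
s_{6,2}=\lambda_3^2,\qquad s_{6,1}=-\frac{600}{7\pi}\lambda_3^2,\qquad s_{8,1}=-\frac{504}\pi\lambda_3\lambda_5-\frac{795\pi}{104}\lambda_3^2 ,
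\]
while $\partial\delta_6=-3X^{-7}-\frac{7\pi}{26}X^{-8}+\dots$. Therefore
\begin{equation}
\label{E03}
m_0^2=R^2-\frac\pi3+\frac{\lambda_3}{X^3}+\frac{\tilde\lambda_5}{X^5}-\frac{600\,\lambda_3^2}{7\pi X^6}+\frac{\tilde\lambda_7}{X^7}
+\frac1{X^8}\Big(\frac{3\pi}8\lambda_3^2-\frac{504}\pi\lambda_3\tilde\lambda_5\Big)+O(R^{-18}),
\end{equation}
with $\tilde\lambda_7=\lambda_7+\frac{5\pi^2}{132}\lambda_5+\frac{5\pi^4}{9072}\lambda_3-\frac32\lambda_3^2$. This gives $m_0$ through order $R^{-17}$. It also shows that the three constants can be read off from the ground state energy alone. They then predict the interface free energy through order $A^{-8}$ for tori of any shape.

\section{Conclusions}

We have extended the NG partition function of \cite{BCF} to a general effective string. Under the assumptions of section \ref{sec:model}, eq.~(\ref{main}) solves the constraints of Lorentz and modular invariance to all orders. Eqs.~(\ref{P345}), (\ref{P6}) and (\ref{P678}) make it explicit through order $A^{-6}$ for $d>3$ and through order $A^{-8}$ for $d=3$. The anomaly, which cancels in the trace at first order, survives in the variance and in the third moment of the levels. Modular invariance then fixes its effect on their mean.

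The result has some limits. It is a statement about asymptotic series, and it does not include exponentially small effects such as the exchange of bulk particles. Among the free constants, only $\lambda_3$ has been matched to the couplings of the effective action. Even dimensions $d\ge10$, where (\ref{delta}) has poles, have been left out. At the next order, higher powers of $u$ or new data on the degenerate levels are needed, and the analysis of Appendix \ref{app:mod} would have to be extended.

On the numerical side, it would be interesting to measure the interface free energy on rectangular or twisted tori, where $\lambda_5$ contributes at order $A^{-5}$, and to compare it with the ground state energy of the same model.

\appendix

\section{Loop expansion of the result}
\label{app:loop}

We first prove (\ref{lap}). Conjugation by $e^{-(a+\bar a)/2}$ turns $\mathcal D$ into $\mathcal L_a-\mathcal L_{\bar a}$, where $\mathcal L_a=a\partial_a^2+(w-a)\partial_a$. The monic Laguerre polynomials $L_j$ form a basis of polynomials and satisfy $\mathcal L_aL_j=-jL_j$. The polynomial solutions of $(\mathcal L_a-\mathcal L_{\bar a})F=0$ are therefore the linear combinations of
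\[
\Lambda_j=L_j(a)L_j(\bar a).
\]
Acting on $F(a,\bar a)\,u^wq^h\bar q^{\bar h}$, the Laplacian replaces $F$ by
\[
(\theta-1-a)(\theta-\bar a)F,\qquad \theta=w+a\partial_a+\bar a\partial_{\bar a}.
\]
With $t_j=j(w+j-1)$, the Laguerre polynomials obey
\[
a\,\partial_aL_j=jL_j+t_jL_{j-1},\qquad aL_j=L_{j+1}+(w+2j)L_j+t_jL_{j-1}.
\]
These give $(\theta-\bar a)\Lambda_j=-L_j(a)L_{j+1}(\bar a)+t_jL_{j-1}(a)L_j(\bar a)$, and then
\begin{equation}
\label{rec}
\nabla^2:\quad\Lambda_j\longmapsto\Lambda_{j+1}-(t_j+t_{j+1})\Lambda_j+t_j^2\Lambda_{j-1}.
\end{equation}
By induction, $\Lambda_j$ is obtained from $\Lambda_0=1$ by a polynomial of degree $j$ in $\nabla^2$. This proves (\ref{lap}).

To find the first terms of $\cB_n$, put $w=w_n$, $b=n-w$ and $\beta=b(b+1)$. The large-argument expansion of the Bessel function shows that $\cB_n$ multiplies $u^wq^h\bar q^{\bar h}$ by
\[
R^{2n}\delta_n\,\cE^b\,e^{-A(\cE-1)+(a+\bar a)/2}\Big[1+\frac\beta{2A\cE}+\frac{\beta(\beta-2)}{8A^2}+\dots\Big].
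\]
Here $\cE^2=(\xi^2-z)/A^2$, $L_1=a-w$ and $L_2=a^2-2(w+1)a+w(w+1)$. Expanding in $1/A$ and collecting the $\Lambda_j$, this factor becomes
\begin{equation}
\label{B2}
1+\frac{\Lambda_1+\beta-w^2}{2A}+\frac1{A^2}\Big[\frac{\Lambda_2}8+\frac{(w+1)\,\omega}{4w}\Lambda_1+\frac{\omega^2-2\beta}8\Big]+\dots,\qquad \omega=\beta-w(w+1).
\end{equation}
Since $\Lambda_1$ acts as $\nabla^2+w$, we obtain (\ref{B1}). The same expression with $n=0$ and $w=-N/2$ generates $\cZ_\NG$ from $Z_0$.

Let $f$ be a form of weight $w$. On $u^w|f|^2$, the operator $\Lambda_j$ replaces $f$ by $(4\pi u)^jD^jf$, with $D$ the covariant derivative of Appendix \ref{app:useful}. At $\tau=i$ the first derivatives of $\eta^{-N}$, $E_4\eta^{-N}$ and $E_4$ vanish, and
\[
D^2\eta^{-N}=\frac N{288}E_4\,\eta^{-N},\qquad D^2(E_4\eta^{-N})=\frac{N+40}{288}E_4^2\,\eta^{-N},\qquad D^2E_4=\frac5{36}E_4^2 .
\]
Eq.~(\ref{B2}) then gives, at $\tau=i$,
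\begin{align*}
\frac{\cZ_\NG}{Z_0}&=1+\frac N{4A}+\frac1{A^2}\Big[\frac{N^2\Omega}{2592}+\frac{N(N-2)}{16}\Big]+\dots,\\
\frac{\cB_3\Phi_3}{\Phi_3}&=1+\frac{7N-32}{4A}+\frac1{A^2}\Big[\frac{(N+40)^2\Omega}{2592}+2(N-5)^2-\frac{N(N-2)}{16}\Big]+\dots.
\end{align*}
For the anomaly term we write $\Phi_4=\frac\kappa8Z_0\,(u^6|DE_4|^2-u^4|E_4|^2/\pi^2)$. At $\tau=i$,
\[
\Phi_4=-\frac{\kappa E_4^2}{8\pi^2}Z_0,\qquad \nabla^2\Phi_4=-\Big(\frac{25}{81}\Omega+5-\frac N2\Big)\Phi_4 .
\]
Inserting these values in (\ref{main}), with (\ref{B1}) for $\cB_4$, and dividing by $\cZ_\NG$, we obtain (\ref{square}).

\section{Modular invariants of low degree in $u$}
\label{app:mod}

Here we prove (O) and (E). Let $\mathsf M_j$ be the space of holomorphic modular forms of weight $j$, and let $Q_{j+1}=\mathsf M_{j+1}+(\mathsf M_{j-1})'$. This agrees with the definition in section \ref{sec:seeds}.

Let $j\ge4$, and suppose that $u^jH$ is modular invariant, where
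\[
H=\phi_1+u\phi_2+u^2\phi_3
\]
and the $\phi_i$ are power series converging for $|q|,|\bar q|<1$. We first show the following.
\begin{itemize}
\item[(a)] If $j$ is even and $\phi_3=0$, then $\phi_2=0$ and $\phi_1\in\mathsf M_j\otimes\overline{\mathsf M_j}$.
\item[(b)] If $j$ is odd and $\phi_3=0$, then $\phi_2\in Q_{j+1}\otimes\overline{Q_{j+1}}$. If moreover $\phi_2=0$, then $H=0$.
\item[(c)] If $j$ is odd and $\phi_3\in Q_{j+1}\otimes\overline{Q_{j+1}}$, then $\phi_3=0$.
\end{itemize}

Write $u=(\tau-\bar\tau)/2i$. By analyticity, the transformation law of $H$ holds with $\tau$ and $\bar\tau$ independent. Let $V$ be the span of the functions $H(\,\cdot\,,\bar\tau)$ for all $\bar\tau$. A modular transformation of $\tau$ can be traded for the inverse transformation of $\bar\tau$. So $V$ is a module for the weight $j$ action
\[
(f|\gamma)(\tau)=(c\tau+d)^{-j}f(\gamma\tau),\qquad \gamma=\begin{pmatrix}*&*\\c&d\end{pmatrix}\in SL(2,\mathbb Z).
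\]
We use the matrices
\[
T=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad U=\begin{pmatrix}1&0\\-1&1\end{pmatrix},\qquad S=TUT=UTU=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\]
The generators $T$ and $U$ are conjugate, and $S^2$ acts as $(-1)^j$. In this appendix we set $x=T-1$ and $y=U-1$.

\paragraph{Modules with $x^2=0$.} If $\phi_3=0$, the elements of $V$ are linear in $\tau$ with periodic coefficients. Hence $x^2=0$ on $V$, and so $y^2=0$. The relation $TUT=UTU$ becomes
\[
W\equiv x+xyx=y+yxy .
\]
It follows that $W$ is annihilated by $x$ and $y$ on both sides. With $C=x+y$ we have
\[
C^2=xy+yx,\qquad C^3=2W-C,\qquad S=1+C+C^2+W,
\]
and therefore
\begin{equation}
\label{S2}
S^2=1+2C^2+6W .
\end{equation}

For even $j$, (\ref{S2}) gives $C^2=-3W$. Then $C^3=0$, so $C=2W$ and $C^2=0$. Hence $W=C=0$, which means $y=-x$ and $x=W=0$. The whole group acts trivially on $V$. Thus $\phi_2=0$, and $\phi_1$ is a modular form in $\tau$. Exchanging the roles of $\tau$ and $\bar\tau$ proves (a).

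For odd $j$, (\ref{S2}) gives $C^2=-1-3W$. Multiplying by $W$ shows that $W=0$, so
\begin{equation}
\label{cliff}
xy+yx=-1,\qquad S=x+y .
\end{equation}
If $\phi_2=0$, then $x=0$ on $V$, and (\ref{cliff}) forces $V=0$.

In general, fix $\bar\tau$ and let $\varphi=\phi_2=2i\,H|x\in V$. From $\varphi|x=0$ and (\ref{cliff}) we get $\varphi|Sx=-\varphi$. Hence $\zeta=\varphi|S+\tau\varphi$ is periodic. It is a power series in $q$, because $\varphi|S\in V$. The definition of $\zeta$ reads
\[
\varphi(-1/\tau)=\tau^{j+1}\varphi(\tau)-\tau^j\zeta(\tau).
\]
Applying this relation twice gives $\zeta(-1/\tau)=\tau^{j-1}\zeta(\tau)$, so $\zeta\in\mathsf M_{j-1}$. Differentiating the transformation law of $\zeta$ then shows that $\varphi+\frac{2\pi i}{j-1}\zeta'\in\mathsf M_{j+1}$. Thus $\varphi\in Q_{j+1}$. The same holds in the variable $\bar\tau$, and (b) follows.

\paragraph{Proof of (c).} Let $V_0$ be the module generated by $Q_{j+1}$ under the weight $j$ action. Its elements are linear in $\tau$ with periodic coefficients, so $x^2=0$ on $V_0$. On $V_1=V+V_0$ we have $x^3=0$. By hypothesis $x^2$ maps $V_1$ into $V_0$.

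Eq.~(\ref{cliff}) therefore holds on $V_0$ and on $V_1/V_0$. On both of them it gives
\[
TU+(TU)^{-1}=2+xy+yx=1 .
\]
The matrix $TU$ has order six and so acts diagonalizably. Hence this relation holds on all of $V_1$, and so does its conjugate with $UT$ in place of $TU$. Using $TU=ST^{-1}$, $UT=T^{-1}S$ and $S^{-1}=-S$, the two relations become
\[
ST^{-1}-TS=1,\qquad T^{-1}S-ST=1 .
\]
Their difference shows that $T+T^{-1}-2=T^{-1}x^2$ commutes with $S$. Its image is therefore a submodule, on which $x=0$. Since $S^2=-1$, such a submodule must vanish. Hence $x^2=0$, that is, $\phi_3=0$.

\paragraph{Logarithms.} Take $j=n+1$, and let $\Psi=\sum_{l\le P}\ell^l\,\Psi_l$ be as in section \ref{sec:seeds}. Denote the two series in $\Psi_l$ by $\phi_{1,l}$ and $\phi_{2,l}$, and suppose that $P\ge1$.

The coefficients of $(\log A)^P$ and $(\log A)^{P-1}$ are separately invariant, and so is $\log(u|\eta|^4)$. It follows that $\Psi_P$ and
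\[
\tilde\Psi=\Psi_{P-1}+P\log|\eta|^4\;\Psi_P
\]
are invariant. Recall from (\ref{log}) that $\log|\eta|^4$ is $-\pi u/3$ plus a power series in $q,\bar q$.

For odd $n$, (a) gives $\Psi_P=c\,Z_0u^j|E_j|^2$, because $\mathsf M_j$ is one-dimensional for $j=4,6,8$. Applying (a) to $\tilde\Psi$ gives $\phi_{2,P-1}=\frac\pi3Pc\,|E_j|^2$. The left-hand side has no constant term, so $c=0$.

For even $n$, (b) gives $\phi_{2,P}\in Q_{j+1}\otimes\overline{Q_{j+1}}$. The function $\tilde\Psi$ has $\phi_3=-\frac\pi3P\phi_{2,P}$, which vanishes by (c). Then $\Psi_P=0$ by (b).

In both cases there are no logarithms, and (O) and (E) follow from (a) and (b).

\section{Useful formul\ae}
\label{app:useful}

We use the standard results collected in \cite{Zagier}. The Dedekind function and the Eisenstein series are
\[
\eta=q^{1/24}\prod_{m\ge1}(1-q^m),\qquad E_K=1+e_K\sum_{m\ge1}\frac{m^{K-1}q^m}{1-q^m},
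\]
with $e_K=-24,\,240,\,-504,\,480,\,-264$ for $K=2,4,6,8,10$. For $K=4,6,8,10$ the space $\mathsf M_K$ is spanned by $E_K$. The derivatives are
\[
\frac{\eta'}\eta=\frac{E_2}{24},\qquad E_2'=\frac{E_2^2-E_4}{12},\qquad E_4'=\frac{E_2E_4-E_6}3,\qquad E_6'=\frac{E_2E_6-E_4^2}2 .
\]
On a form of weight $w$, the operator $D=q\,d/dq-w/(4\pi u)$ raises the weight by two. It obeys the same identities with $E_2$ replaced by $\hat E_2=E_2-3/(\pi u)$. Both $\hat E_2$ and $E_6$ vanish at $\tau=i$.

\end{document}
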